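\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\om{\omega}
\def\E{\mathcal{E}(X,\om)}
\DeclareMathOperator{\MA}{MA}
\newcommand{\Ca}{\mathrm{Cap}_{\om}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{exa}[lem]{Example}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\numberwithin{equation}{section}

\begin{document}

\title[Weak solutions of Monge-Amp\`ere equations]
{A short route to weak solutions of complex Monge-Amp\`ere equations and their a priori estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be a semipositive big form on a compact K\"ahler manifold. Benelkourchi, Guedj and Zeriahi solved $(\om+dd^c\f)^n=\mu$ for non-pluripolar measures $\mu$, and bounded the capacity of the sublevel sets of $\f$ when $\mu$ is dominated by capacity.

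We derive both results from the Bedford-Taylor theory of bounded functions. Brouwer's theorem prescribes the Monge-Amp\`ere masses of finitely many compact sets, and we solve the equation by refining these sets. Neither Yau's theorem nor an energy functional is needed.

We also show that the explicit constant in the original estimate requires a hypothesis which is implicit in its proof, and we give the estimate that holds without it.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $X$ of dimension $n$, and a smooth closed $(1,1)$-form $\om\ge0$ with $V:=\int_X\om^n>0$. Given a positive Radon measure $\mu$ of mass $V$, we look for an $\om$-plurisubharmonic ($\om$-psh) function $\f$ such that
$$
\MA(\f):=(\om+dd^c\f)^n=\mu,\qquad dd^c=\tfrac{i}{\pi}\partial\overline\partial .
$$
For bounded $\f$ the left-hand side was defined by E.~Bedford and B.A.~Taylor. In general one sets $\f_k=\max(\f,-k)$. Then $\MA(\f)$ is the measure which equals $\MA(\f_k)$ on $\{\f>-k\}$ for every $k$, and vanishes on $\{\f=-\infty\}$. Its mass is at most $V$, and $\E$ is the class of functions for which the mass is $V$ (see \cite{GZ2}).

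This note gives a short proof of the two main results of S.~Benelkourchi, V.~Guedj and A.~Zeriahi \cite{BGZ}.

\begin{thmA}
The equation $\MA(\f)=\mu$ has a solution $\f\in\E$ exactly when $\mu$ is non-pluripolar, i.e. vanishes on pluripolar sets.
\end{thmA}

The second result involves the Monge-Amp\`ere capacity of Borel sets,
$$
\Ca(E)=\sup\{\MA(v)(E)\ :\ v\text{ is $\om$-psh},\ -1\le v\le0\}.
$$
For a nonincreasing function $\e:\R\to[0,\infty[$, put $F_\e(x)=x[\e(-\ln x/n)]^n$ and $F_\e(0)=0$.

\begin{thmB}
Suppose that $\mu(K)\le F_\e(\Ca(K))$ for every compact $K\subset X$. Then $\mu=\MA(\f)$ for some $\f\in\E$ with $\sup_X\f=0$, and
$$
\Ca(\f<-s)\le\exp(-nH^{-1}(s))\ \text{ for } s\ge s_0,\qquad H(x)=\kappa\int_0^x\e(t)\,dt+s_0 .
$$
The constants $\kappa$ and $s_0$ depend only on $\e$ and $\om$. One can take $\kappa=e$ if
\begin{equation}\tag{$*$}
\e(x_0)\le 1/e\quad\text{for some }x_0\ge0 .
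\end{equation}
\end{thmB}

Here $H^{-1}(s)=\inf\{x\ge0: H(x)\ge s\}\in[0,+\infty]$. With the normalization $V=1$ of \cite{BGZ}, the estimate is trivial for $s<s_0$. Some comments on the statement are in order.

\begin{itemize}
\item If $\int_0^\infty\e<\infty$, then $\f\ge-H(+\infty)$. This is the uniform estimate of S.~Ko{\l}odziej \cite{K}, extended to semipositive forms in \cite{EGZ}.

\item In \cite{BGZ} the theorem is stated with $\kappa=e$ for every $\e$, but the proof uses $(*)$ to choose $s_0$ (see (3.3) in the arXiv version). The restriction cannot be dropped: Example \ref{ex} shows that the statement with $\kappa=e$ is \emph{false} for $\e\equiv1$ in high dimension.

\item Thus Theorem B has the original constant wherever the original proof applies. In the remaining range it gives the exponential decay announced in \cite{BGZ}, at a rate that we do not optimize.
\end{itemize}

Most of the work behind Theorem B lies in the existence of $\f$, for which there are two standard routes. The first, taken in \cite{GZ2}, \cite{BGZ}, \cite{DDL1}, starts from S.T.~Yau's theorem \cite{Y} and passes to the limit by means of a priori estimates. The second is the variational method of \cite{BBGZ} (see also \cite{LN}, \cite{DDL2}). It requires the finite energy class, the semicontinuity of the energy, and the differentiability of the energy composed with an envelope. Both routes first treat a restricted class of measures. They reach the general case through a Radon-Nikodym type decomposition and a further approximation. The recent proofs of uniform estimates in \cite{GPT}, \cite{GL}, \cite{DZZ} concern measures with density and rely on existence theorems.

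Our construction treats all non-pluripolar measures at once and needs no a priori estimate. We cut $\mu$ into small compact pieces, and adjust the heights of a step function so that its $\om$-psh envelope has enough Monge-Amp\`ere mass on each piece. On a given piece this mass sits where the envelope is highest, so it cannot escape to $-\infty$ faster than $\mu$ does. As a result, every cluster point of the normalized envelopes is a solution.

The model is the Minkowski-Alexandrov method for the real equation, where one first solves for finite sums of Dirac masses (see \cite{F}, and \cite{BFJ} for similar envelopes in the non-Archimedean setting). Envelopes relative to a measure are studied in \cite{GLZ}. The idea of identifying a limit $u$ through the smallness of $\int|u_j-u|\MA(u_j)$ comes from U.~Cegrell \cite{Ce} and is used in \cite{GZ2}, \cite{DDL1}. What appears to be new is Proposition \ref{finite} and its use through inequality \eqref{order}. The capacity estimate is then a streamlined form of the iteration of \cite{K}, \cite{EGZ}, \cite{BGZ}.

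Theorem A is proved in \emph{section 2} and Theorem B in \emph{section 3}. The counterexample occupies \emph{section 4} and plays no role in the proofs.

\section{Non-pluripolar measures}

\subsection{Bounded quasiplurisubharmonic functions}

We write $\om_u=\om+dd^cu$, and a star denotes upper semicontinuous regularization. We use the following classical facts. The first is the usual compactness of psh functions, and the others are due to Bedford and Taylor \cite{BT1}, \cite{BT2}. See \cite{GZ3} for a textbook account.

\begin{enumerate}
\item[(P1)] The $\om$-psh functions with $\sup_Xu=0$ form a compact subset of $L^1(X)$. If $\om$-psh functions $u_j$ converge in $L^1(X)$ to an $\om$-psh function $u$, then $(\sup_{j\ge l}u_j)^*$ decreases to $u$.

\item[(P2)] If a sequence of $\om$-psh functions $u_j$ is uniformly bounded above, then $(\sup u_j)^*$ is $\om$-psh and equals $\sup u_j$ off a pluripolar set.

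\item[(P3)] For bounded $\om$-psh functions, $\om_{u_1}\wedge\dots\wedge\om_{u_n}$ is a non-pluripolar positive measure of mass $V$. If $u_j$ decreases to a bounded $u$, then $\MA(u_j)\to\MA(u)$ weakly.

\item[(P4)] On the set $\{u>v\}$, one may replace $\om_{\max(u,v)}$ by $\om_u$ in such products.

\item[(P5)] (Balayage.) If $u$ is bounded and $\om$-psh and $B$ is a small coordinate ball, there is a bounded $\om$-psh function $\tilde u\ge u$ with $\tilde u=u$ off $B$ and $\MA(\tilde u)=0$ in $B$.
\end{enumerate}

It follows from (P3) that, for bounded $\om$-psh functions,
\begin{equation}\label{conv}
\Phi_l\searrow v\ \text{ and }\ \|w_l-\Phi_l\|_\infty\to0\quad\Longrightarrow\quad\MA(w_l)\to\MA(v).
\end{equation}
Indeed, after extracting and relabelling we have $\|w_l-\Phi_l\|_\infty\le2^{-l}$, and then $w_l+3\cdot2^{-l}$ decreases to $v$. In particular $\MA$ is continuous under uniform convergence.

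The next lemma and its proof go back to \cite{Ce}.

\begin{lem}\label{mazur}
Let $\mu$ be non-pluripolar. If $v_j,v$ are uniformly bounded $\om$-psh functions and $v_j\to v$ in $L^1(X)$, then $\int v_j\,d\mu\to\int v\,d\mu$.
\end{lem}

\begin{proof}
It suffices to show that any weak cluster point $g$ of $(v_j)$ in $L^2(\mu)$ equals $v$. By Mazur's lemma there are convex combinations $w_l$ of the $v_j$, $j\ge l$, which converge to $g$ in $L^2(\mu)$ and $\mu$-almost everywhere. They still converge to $v$ in $L^1(X)$. By (P1) and (P2), $\limsup w_l=v$ off a pluripolar set, so $g=v$ $\mu$-a.e.
\end{proof}

\subsection{Prescribing finitely many masses}

\begin{pro}\label{finite}
Let $\mu$ be non-pluripolar of mass $V$, and let $K_1,\dots,K_N$ be disjoint compact sets with $\mu(K_i)>0$. There are a bounded $\om$-psh function $u$ and real numbers $a_i$ such that, for every $i$,
$$
u\le a_i\ \ \mu\text{-a.e. on }K_i\qquad\text{and}\qquad\MA(u)\big(K_i\cap\{u\ge a_i\}\big)\ge\mu(K_i).
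$$
\end{pro}

\begin{proof}
\emph{The envelopes.} There is $C\ge0$ such that any $\om$-psh function which is $\le0$ $\mu$-a.e. on some $K_i$ is $\le C$ on $X$. Otherwise we could find $i$ and $\om$-psh functions $v_j$ with $\sup_Xv_j=0$ and $v_j\le-2^j$ $\mu$-a.e. on $K_i$. Then $\sum_{j\ge1}2^{-j}v_j$ would be $\om$-psh by (P1), and equal to $-\infty$ on a set of positive $\mu$-measure.

For $a\in\R^N$ set
$$
u_a=\big(\sup\{v\ \om\text{-psh}\ :\ v\le a_i\ \ \mu\text{-a.e. on }K_i\text{ for all }i\}\big)^* .
$$
By Choquet's lemma the supremum may be taken over a countable subfamily. Hence, by (P2), $u_a$ belongs to the family and is its largest element. Clearly
$$
\min_i a_i\le u_a\le\min_i a_i+C,\qquad |u_a-u_b|\le\max_i|a_i-b_i| .
$$

The measure $\MA(u_a)$ is carried by $\bigcup_i \big(K_i\cap\{u_a\ge a_i\}\big)$. To see this, take a point outside this set and a smooth local potential $\rho$ of $\om$. By upper semicontinuity, a small ball $B$ around the point satisfies $\sup_{\overline B}u_a+\operatorname{osc}_{\overline B}\rho<a_i$ whenever $B$ meets $K_i$. The maximum principle for $\tilde u_a+\rho$ shows that the function $\tilde u_a$ given by (P5) still belongs to the family. So $\tilde u_a=u_a$, and $\MA(u_a)=0$ in $B$.

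The masses $M_i(a)=\MA(u_a)(K_i)$ therefore add up to $V$. They are continuous in $a$, because $M_i(a)=\int f_i\MA(u_a)$ for any continuous $f_i$ equal to $1$ on $K_i$ and to $0$ on the other pieces.

\smallskip
\emph{The choice of $a$.} Define a continuous self-map $T$ of the cube $[0,C+1]^N$ by letting $T_i(a)$ be the point of $[0,C+1]$ nearest to $a_i+M_i(a)-\mu(K_i)$. By Brouwer's theorem it has a fixed point $a$.

Suppose that $M_p(a)<\mu(K_p)$ for some $p$. Since $\sum M_i(a)=V\ge\sum\mu(K_i)$, we have $M_q(a)>\mu(K_q)$ for some $q$. As $a$ is fixed, $a_p=0$ and $a_q=C+1$. But then $u_a\le C<a_q$, so $M_q(a)=0$, a contradiction. Thus $u=u_a$ works.
\end{proof}

\subsection{Solving the equation}

\begin{proof}[Proof of Theorem A]
The measure $\MA(\f)$ is non-pluripolar by (P3) and its definition. Conversely, let $\mu$ be non-pluripolar.

\smallskip
\emph{Approximate solutions.} For large $j$, inner regularity provides finitely many disjoint compact sets $K_i$, of positive $\mu$-measure and diameter at most $1/j$, which cover $X$ up to a set of $\mu$-measure at most $1/j$. Let $u_j$ and $a_i$ be given by Proposition \ref{finite}, shifted by a common constant so that $\sup_Xu_j=0$. Put $\nu_j=\MA(u_j)$.

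Since $\nu_j(K_i)\ge\mu(K_i)$ and both measures have mass $V$, we have $\nu_j\to\mu$ weakly. Moreover $\nu_j(u_j\ge-t)\ge\sum_{a_i\ge-t}\mu(K_i)\ge\mu(u_j\ge-t)-1/j$, that is,
\begin{equation}\label{order}
\nu_j(u_j<-t)\le\mu(u_j<-t)+1/j\qquad\text{for all }t .
\end{equation}
By (P1) we may assume that $u_j\to\f$ in $L^1(X)$, where $\f$ is $\om$-psh and $\sup_X\f=0$. We show that $\f$ is a solution.

\smallskip
\emph{The limit at a fixed level.} Fix $k>0$ and set $v_j=\max(u_j,-k)$. Integrating \eqref{order} over $0\le t\le k$ and applying Lemma \ref{mazur}, we get
\begin{equation}\label{eta}
\limsup_j\int(-v_j)\,d\nu_j\le\int(-\f_k)\,d\mu=:k\eta_k .
\end{equation}
The functions $\Phi_l=(\sup_{j\ge l}v_j)^*$ decrease to $\f_k$. They are upper semicontinuous, so $\limsup_j\int\Phi_l\,d\nu_j\le\int\Phi_l\,d\mu$. Adding \eqref{eta} gives
$$
\limsup_j\int(\Phi_l-v_j)\,d\nu_j\le\int(\Phi_l-\f_k)\,d\mu,
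$$
and the right-hand side tends to $0$ as $l\to\infty$. We can thus choose positive numbers $\delta_l\to0$ and indices $j=j(l)\ge l$ with $\int(\Phi_l-v_j)\,d\nu_j\le\delta_l^2$. Set
$$
w_l=\max(u_j,\Phi_l-\delta_l),\qquad Z_l=\{u_j\le\Phi_l-\delta_l\}.
$$
Since $\Phi_l-\delta_l\le w_l\le\Phi_l$, \eqref{conv} shows that $\MA(w_l)\to\MA(\f_k)$. By (P4), $\MA(w_l)=\nu_j$ outside $Z_l$. At a point of $Z_l$, either $v_j=-k$ or $\Phi_l-v_j\ge\delta_l$. Chebyshev's inequality and \eqref{eta} yield
$$
\nu_j(Z_l)\le\frac1k\int(-v_j)\,d\nu_j+\delta_l\le\eta_k+o(1).
$$
Hence, for every continuous function $f$ with $0\le f\le1$,
$$
\int f\MA(\f_k)=\lim_l\int f\MA(w_l)\ge\int f\,d\mu-\eta_k .
$$
By regularity, $\MA(\f_k)(E)\ge\mu(E)-\eta_k$ for every Borel set $E$.

\smallskip
\emph{Conclusion.} Apply this to $E\cap\{\f>-k\}$ and let $k\to\infty$. Since $\mu(\f=-\infty)=0$, we have $\eta_k=\int\min(1,-\f/k)\,d\mu\to0$, and we obtain $\MA(\f)(E)\ge\mu(E)$. The mass of $\MA(\f)$ is at most $V=\mu(X)$. Therefore $\MA(\f)=\mu$ and $\f\in\E$.
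\end{proof}

\section{Domination by capacity}

\subsection{Sublevel sets}

The first inequality below is due to Ko{\l}odziej (see \cite{K}, \cite{EGZ}). We prove it by the mass count which underlies the comparison principle in \cite{GZ2}. The second is needed only when $(*)$ fails.

\begin{lem}\label{step}
Let $\f\in\E$, $\mu=\MA(\f)$ and $s\ge0$. Then
\begin{align}
t^n\,\Ca(\f<-s-t)&\le\mu(\f<-s)&&\text{if }0<t\le1,\label{small}\\
\Ca(\f<-s-t)&\le\frac nt\,\mu(\f<-s)+\int_{\{\f<-s\}}\om^n&&\text{if }t\ge1.\label{large}
\end{align}
\end{lem}

\begin{proof}
Put $u=\f_k$ with $k>s+t$. Suppose that $t\le1$, and let $v$ be $\om$-psh with $-1\le v\le0$. By (P4), the measure $\MA(\max(u,tv-s))$ equals $\mu$ on $\{\f>-s\}$, and equals $\MA(tv)\ge t^n\MA(v)$ on $\{\f<-s-t\}$. Its mass is $\mu(X)$, so
$$
t^n\MA(v)(\f<-s-t)\le\mu(\f\le-s).
$$
Applying this at levels $s'\searrow s$ and taking the supremum over $v$ gives \eqref{small}.

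Now let $t\ge1$, and set $m_p=\int_{\{u<-s\}}\om_u^p\wedge\om^{n-p}$. The same count for the measure $\om_{\max(u,-s)}\wedge\om_u^p\wedge\om^{n-p-1}$ gives $m_p\le m_{p+1}$. Also $m_n=V-\mu(\f\ge-s)=\mu(\f<-s)$. Apply \eqref{small} to $u/t$, at level $s/t$ and with step $1$, and expand the $n$-th power of $\om_{u/t}=t^{-1}\om_u+(1-t^{-1})\om$:
\begin{align*}
\Ca(\f<-s-t)&\le\MA(u/t)(u<-s)\\
&\le\big(1-(1-t^{-1})^n\big)m_n+m_0\le\frac nt\,m_n+m_0 .\qedhere
\end{align*}
\end{proof}

We also recall two classical bounds. There are $C_0,\alpha>0$, depending only on $\om$, such that every $\om$-psh function $\f$ with $\sup_X\f=0$ satisfies
\begin{equation}\label{cln}
\Ca(\f<-s)\le\frac{C_0}{s},\qquad\int_{\{\f<-s\}}\om^n\le C_0e^{-\alpha s}\qquad(s>0).
\end{equation}
The first follows from the Chern-Levine-Nirenberg inequality (see \cite{GZ1}). The second follows from Skoda's uniform integrability theorem \cite[Theorem 8.11]{GZ3}, and is also needed only when $(*)$ fails.

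\subsection{The a priori estimate}

\begin{proof}[Proof of Theorem B]
Since $F_\e$ is nondecreasing, the hypothesis extends to Borel sets by inner regularity. Pluripolar Borel sets have zero capacity by (P3), so $\mu$ is non-pluripolar. Theorem A provides $\f\in\E$ with $\MA(\f)=\mu$ and $\sup_X\f=0$.

Write $c(s)=\Ca(\f<-s)$. We prove that
\begin{equation}\label{ind}
c(H(x))\le e^{-n(x+1)}\qquad\text{for all }x\ge0 .
\end{equation}
This gives the theorem: take $x=H^{-1}(s)$ if this number is finite, and let $x\to\infty$ otherwise. We argue by induction from $x$ to $x+1$. By the hypothesis on $\mu$, the inequality \eqref{ind} at $x$ implies
\begin{equation}\label{mass}
\mu(\f<-H(x))\le e^{-n(x+1)}\e(x+1)^n .
\end{equation}

\smallskip
\emph{The case where $(*)$ holds.} Take $\kappa=e$ and $s_0=C_0e^{n(x_0+2)}$. Then \eqref{ind} holds on $[0,x_0+1]$ by \eqref{cln}. Assume that it holds at some $x\ge x_0$, and put $t=e\,\e(x+1)$. We have $t\le1$ and $H(x)+t\le H(x+1)$. If $t>0$, then \eqref{small} and \eqref{mass} give
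$$
c(H(x+1))\le t^{-n}\mu(\f<-H(x))\le e^{-n(x+2)} .
$$
If $t=0$, they give $c(H(x)+\tau)=0$ for all small $\tau>0$, hence $c(H(x+1))\le c(H(x))=0$.

\smallskip
\emph{The case where $\e>1/e$ everywhere.} Take $t=\max(1,\,2ne^n\e(0)^n,\,n/\alpha)$ and $\kappa=et$. Then $H(x+1)\ge H(x)+t$ and $\alpha H(x)\ge\alpha s_0+nx$. Choose $s_0\ge C_0e^{2n}$ so large that $C_0e^{-\alpha s_0}\le e^{-2n}/2$. Then \eqref{ind} holds on $[0,1]$. If it holds at $x$, then \eqref{large}, \eqref{cln} and \eqref{mass} give
\[
c(H(x+1))\le\frac nt\,\e(0)^ne^{-n(x+1)}+C_0e^{-\alpha s_0-nx}\le e^{-n(x+2)} .\qedhere
\]
\end{proof}

The two further conclusions drawn in \cite[Theorem 3.1]{BGZ} and its proof follow at once.

\begin{itemize}
\item By \eqref{mass}, $\mu\big(H^{-1}(-\f)>x\big)\le\e(0)^ne^{-nx}$. So $\exp(nH^{-1}(-\f)/2)$ is integrable with respect to $\MA(\f)$. In other words $\f\in\mathcal E_\chi(X,\om)$ for the weight $-\chi(-t)=\exp(nH^{-1}(t)/2)$.

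\item If $\int_0^\infty\e<\infty$, the open set $\{\f<-H(+\infty)\}$ has zero capacity, hence is empty. Indeed Proposition \ref{finite}, applied to a volume form, shows that any closed ball is charged by $\MA(u)$ for some bounded $u$. It is then charged by $\MA(\tau u)\ge\tau^n\MA(u)$ for small $\tau>0$, so it has positive capacity.
\end{itemize}

\section{An example}

We show that one cannot always take $\kappa=e$. The reason is that a loglog singularity along a divisor produces a decay rate independent of $n$. Such singularities in dimension one appear in \cite[Example 4.1]{BGZ}, where they are credited to Ko{\l}odziej.

Let $X=\P^1\times\P^{n-1}$ and $\om=\om_1+\om_2$. Here $\om_1,\om_2$ are Fubini-Study forms on the factors, scaled so that $\om_1$ and $\lambda=n\om_2^{n-1}$ are probability measures. Thus $\om^n=\om_1\otimes\lambda$ and $V=1$. On $\P^1$ set
$$
\ell(z)=\log\frac{|z|}{\sqrt{1+|z|^2}},\qquad\psi=-\log(1-\ell).
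$$
Then $\psi\in W^{1,2}(\P^1)$, and
\begin{equation}\label{psi}
dd^c\psi=d\psi\wedge d^c\psi-\frac{\om_1}{1-\ell}\ \ge\ d\psi\wedge d^c\psi-\om_1 ,
\end{equation}
with no atom at $z=0$. So the function $\f(z,y)=\psi(z)/6$ belongs to $\E$ and has supremum $0$. Its Monge-Amp\`ere measure is $\mu=\mu_1\otimes\lambda$, where $\mu_1=\om_1+\frac16dd^c\psi$.

\begin{exa}\label{ex}
One has $\mu\le\Ca$, while $\Ca(\f<-s)\ge e^{-6s}$ for all $s\ge0$. Consequently, for $\e\equiv1$ and $n\ge17$, the conclusion of Theorem B with $\kappa=e$ fails for every $s_0$.
\end{exa}

\begin{proof}
We use two published results on compact K\"ahler manifolds. First, solutions in $\E$ are unique up to a constant \cite{Di}. Second, if $h\le0$ is $\om$-psh, then $\MA(h)=\om^n$ on $\{h=0\}$ \cite{DT}. For bounded $h$, this gives
\begin{equation}\label{contact}
\MA(h)(h<0)=\om^n(h<0).
\end{equation}

\smallskip
\emph{An inequality on $\P^1$.} Let $h$ be $\om_1$-subharmonic with $-1\le h\le0$. Put
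$$
a=\int(-h)\,\om_1,\qquad D=\int dh\wedge d^ch,\qquad I=\int h^2dd^c\psi .
$$
Integration by parts and \eqref{psi} give
$$
I=-2\int h\,dh\wedge d^c\psi\le2D+\frac12\int h^2d\psi\wedge d^c\psi\le2D+\frac{I+a}2,
$$
so $I\le4D+a$. Also $I=\int(1-h^2)(-dd^c\psi)\le\int(1-h^2)\,\om_1\le2(1-a)$. Therefore
$$
I\le4D+2\min(a,1-a)\le4D+4a(1-a).
$$
The Poincar\'e inequality on the round sphere reads $\int h^2\om_1\le a^2+D/4$ in our normalization. Hence $\int h^2d\mu_1=\int h^2\om_1+I/6\le a+D$. Using \eqref{contact} on $\P^1$, we obtain
\begin{equation}\label{slice}
\int h^2d\mu_1\le a+D=\int(-h)(\om_1+dd^ch)\le\om_1(h<0).
\end{equation}

\smallskip
\emph{The domination.} Let $K\subset X$ be compact. Let $h$ be the largest $\om$-psh function which is $\le0$ on $X$ and $\le-1$ $\mu$-a.e. on $K$. Then $-1\le h\le0$, and balayage shows, as in Proposition \ref{finite}, that $\MA(h)=0$ on $\{h<0\}\setminus K$. Apply \eqref{slice} to each $h(\cdot,y)$, integrate against $\lambda$, and use \eqref{contact} on $X$:
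$$
\mu(K)\le\int_Xh^2d\mu\le\om^n(h<0)=\MA(h)(h<0)\le\MA(h)(K)\le\Ca(K).
$$

\smallskip
\emph{The lower bound.} Put $R=e^{6s}$ and $v=\max(\ell/R,-1)$. The probability measure $\om_1+dd^c\max(\ell,-R)$ is carried by $\{\ell\le-R\}$, and $\om_1+dd^cv$ is at least $1/R$ times this measure. Since $\{\ell\le-R\}\subset\{\f<-s\}$, we get
$$
\Ca(\f<-s)\ge\MA(v)(\ell\le-R)\ge e^{-6s}.
$$
By uniqueness, $\f$ is the only normalized solution. The estimate with $\kappa=e$ would give $e^{-6s}\le e^{-n(s-s_0)/e}$ for all large $s$. This is impossible when $n\ge17$, since $17>6e$.
\end{proof}

\end{document}
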